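# A short proof of the Bursztyn–Cabrera reduction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a Lie group act freely and properly on a Dirac manifold $(M,L)$, with orbit distribution $K$. Bursztyn and Cabrera proved that the reduced Lie algebroid coincides with the quotient Dirac structure exactly when $K\cap L=0$, and they integrated the reduced algebroid by Hamiltonian reduction. We prove the comparison theorem, including the existence of both structures, from one identity and a rank count. We then obtain the groupoid reduction from the Poincaré lemma and the constant rank theorem. The argument also shows that, under their constant rank assumption, the zero level of the momentum map always contains a relatively open Lie subgroupoid over $M$. No clean value hypothesis is needed.

## 1. Statements

Manifolds and submanifolds have pure dimension, and submanifolds are embedded. The arrow space of a Lie groupoid need not be Hausdorff.

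### The comparison theorem

On $\mathbb TM=TM\oplus T^*M$ we use the pairing and bracket
$$
\langle (X,\alpha),(Y,\beta)\rangle=\beta(X)+\alpha(Y),\qquad
[\![(X,\alpha),(Y,\beta)]\!]=([X,Y],\mathcal L_X\beta-i_Yd\alpha).
$$
A *Dirac structure* is a subbundle $L=L^\perp$ whose sections are closed under this bracket.

Let $A\to M$ be a Lie algebroid with anchor $\rho$. A bundle map $\mu:A\to T^*M$ is a *closed IM 2-form* if
$$e=(\rho,\mu):A\to\mathbb TM$$
has isotropic image and preserves brackets. These are the two axioms in [BC, §2.2]. In the *Dirac case*, $A=L$ and $e$ is the inclusion.

Let a Lie group $G$, not necessarily connected, act on $A$ by automorphisms, with $e$ equivariant. Assume that the action on $M$ is free and proper. Write
$$p:M\to Q=M/G,\qquad K=\ker dp,\qquad n=\dim M,\qquad A_0=\mu^{-1}(K^\circ),$$
where $K^\circ$ is the annihilator of $K$. As in [BC], **we assume that $A_0$ has constant rank $k$**. In the Dirac case $A_0=L\cap K^\perp$.

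Then $A_{\rm red}=A_0/G$ is a vector bundle over $Q$. For $a\in A_0$ we have $e(a)=(X,p^*\alpha)$ with a unique $\alpha\in T^*Q$. Define
$$r=(\rho_{\rm red},\mu_{\rm red}):A_{\rm red}\to\mathbb TQ,\qquad r([a])=(p_*X,\alpha).$$
In the Dirac case, also put
$$L_{\rm quot}=\{(p_*X,\alpha):(X,p^*\alpha)\in L\},\qquad \mu_{\rm quot}=\mathrm{pr}_{T^*Q}|_{L_{\rm quot}}.$$

The following is [BC, Theorem 6.3], together with the facts that its statement presupposes.

**Theorem 1.**

(a) *The bracket of invariant sections makes $A_{\rm red}$ a Lie algebroid with anchor $\rho_{\rm red}$, and $\mu_{\rm red}$ is a closed IM 2-form on it.*

(b) *In the Dirac case, $L_{\rm quot}$ is a Dirac structure. The map $r:A_{\rm red}\to L_{\rm quot}$ is a surjective Lie algebroid morphism with kernel $(K\cap L)/G$, and $\mu_{\rm quot}\circ r=\mu_{\rm red}$. In particular, $r$ is an isomorphism if and only if $K\cap L=0$.*

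### The groupoid version

Suppose now that $A=\ker ds|_M$ is the Lie algebroid of a source-simply-connected Lie groupoid $\mathcal G\rightrightarrows M$, with source $s$, target $t$ and multiplication $m$. Brackets are defined by right-invariant vector fields.

As in [BC], three standard results define the objects in the next statement. We use them only for that purpose.

* **Lie I** [MM]. An integrable Lie algebroid has a source-simply-connected integration.
* **Lie II** [MM]. A morphism from the algebroid of a source-simply-connected Lie groupoid to the algebroid of another Lie groupoid integrates uniquely.
* **Integration of IM forms** [BCWZ]. There is a unique closed 2-form $\omega$ on $\mathcal G$ that is *multiplicative* and *integrates* $\mu$, meaning that
$$m^*\omega=\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega,\qquad \omega(a,X)=\mu(a)(X)\quad(a\in A_x,\ X\in T_xM).\tag{1}$$

By Lie II, the action lifts to an action on $\mathcal G$ by automorphisms. By uniqueness, $\omega$ is invariant. We write $u_M$ and $u_{\mathcal G}$ for the generators of $u\in\mathfrak g$.

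**Theorem 2.**

(a) *There is a unique smooth map $J:\mathcal G\to\mathfrak g^*$ with $J(gh)=J(g)+J(h)$ and $i_{u_{\mathcal G}}\omega=-d\langle J,u\rangle$. It is equivariant, and*
$$\langle dJ(a),u\rangle=\mu(a)(u_M)\qquad(a\in A).\tag{2}$$
*This part does not require freeness, properness or constant rank.*

(b) *Let $H$ be the set of points of $J^{-1}(0)$ near which $J^{-1}(0)$ is a submanifold of dimension $n+k$. Then $H$ is a $G$-invariant embedded Lie subgroupoid over $M$ with Lie algebroid $A_0$. If $J^{-1}(0)$ is a submanifold, then $H=J^{-1}(0)$.*

(c) *Let $\mathcal H$ be either $H$ or the source-simply-connected integration $\mathcal G_0$ of $A_0$, with its natural morphism $\iota:\mathcal H\to\mathcal G$. Then $\mathcal H/G\rightrightarrows Q$ is a Lie groupoid with algebroid $A_{\rm red}$, and the projection $q:\mathcal H\to\mathcal H/G$ is a morphism. The equation $q^*\omega_{\rm red}=\iota^*\omega$ defines a closed multiplicative 2-form integrating $\mu_{\rm red}$.*

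(d) *In the Dirac case, the target map of $\mathcal H/G$ pushes the graph of $\omega_{\rm red}$ forward to $L_{\rm quot}$. The pair $(\mathcal H/G,\omega_{\rm red})$ is a presymplectic groupoid for $L_{\rm quot}$ if and only if $K\cap L=0$.*

Here *presymplectic* means that the groupoid has dimension $2\dim Q$ and that $\ker\omega_{\rm red}\cap\ker ds\cap\ker dt=0$.

## 2. Previous results and what is new

The Poisson case is due to Fernandes, Ortega and Ratiu [FOR], following Mikami and Weinstein [MW]. Bursztyn and Cabrera [BC] proved Theorem 1 and Theorem 2(a). They proved Theorem 2(c,d) for $\mathcal G_0$, and separately for $J^{-1}(0)$ when $0$ is a *clean value*, that is, when $J^{-1}(0)$ is a submanifold with tangent spaces $\ker dJ$.

The most direct later treatment I know is that of Brahic and Fernandes [BF]. It assumes that the map $J_A:A\to\mathfrak g^*$ given by the right side of (2) is fibrewise onto, which amounts to $K\cap L=0$. Like [BC], it begins by showing that $J_A$ is a Lie algebroid morphism and then integrates this morphism. Push-forwards of Dirac structures are treated in [BCG], [B, Proposition 5.9] and [FM]. More general quotient theories are developed in [A] and [CO].

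The present proof makes the following simplifications.

| Step | In [BC] | Here |
|---|---|---|
| $A_{\rm red}$ is a Lie algebroid | Computation that $J_A$ is a morphism (Lemma 3.1), then Lemma 4.1 and Proposition 4.3 | Identity (3) below |
| $\mu_{\rm red}$ is IM and $r$ is a morphism | Two further verifications | The same identity |
| $L_{\rm quot}$ is Dirac | Quoted from Courant algebroid reduction [BCG] | The same identity and a rank count |
| Momentum map | Lemma 3.1, Lie II, and a uniqueness theorem for multiplicative forms | A primitive of a closed 1-form |
| Integration of $A_0$ | A clean value hypothesis, or the integrability theorem for subalgebroids | The constant rank theorem |

Two observations account for these savings.

1. Theorem 1 requires only brackets of *invariant* sections of $A_0$. Their 1-form components are pullbacks from $Q$, so one never has to prove that $J_A$ is a morphism or that $A_0$ is a subalgebroid.
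2. The rank of $J$ may vary, but the rank of $(s,J)$ is constant. This gives Theorem 2(b), which to my knowledge is new, and lets one argument cover both reductions of [BC].

The tools themselves are standard. Identity (3) is the naturality of the Courant bracket, also used in [B, FM]. Integration of cocycles along source fibres is classical [WX], and a path formula for $J$ appears in [FOR, BC]. Selecting the arrows of a kernel that lie on a local bisection inside that kernel is familiar from the theory of holonomy groupoids; see [Z, §3.3.2].

Section 5 also gives a shorter construction of the non-integrable quotient of [BC].

## 3. Proof of Theorem 1

**(a)** Sections of $A_{\rm red}$ are the invariant sections $a$ of $A$ with $e(a)=(X,p^*\alpha)$ for some $\alpha\in\Omega^1(Q)$. The field $X$ is invariant, so it projects to a field $\bar X$ on $Q$, and $r(a)=(\bar X,\alpha)$.

Let $b$ be another such section, with $e(b)=(Y,p^*\beta)$. Then $[a,b]$ is invariant, and
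$$
e([a,b])=[\![e(a),e(b)]\!]=\bigl([X,Y],\ p^*(\mathcal L_{\bar X}\beta-i_{\bar Y}d\alpha)\bigr).\tag{3}
$$
This says both that $[a,b]$ is a section of $A_{\rm red}$ and that $r([a,b])=[\![r(a),r(b)]\!]$. The Jacobi identity is inherited from $A$. So is the Leibniz rule, since $X(p^*f)=p^*(\bar Xf)$. Finally $p^*\langle r(a),r(b)\rangle=\langle e(a),e(b)\rangle=0$, so $r$ has isotropic image.

**(b)** By the definitions, $r$ has image $L_{\rm quot}$ and kernel $(K\cap L)/G$, and $\mu_{\rm quot}\circ r=\mu_{\rm red}$.

At a point of $M$, put $\kappa=\dim(K\cap L)$. Since $A_0=L\cap K^\perp=(L+K)^\perp$,
$$
k=2n-(n+\dim G-\kappa)=\dim Q+\kappa.\tag{4}
$$
Thus $r$ has constant rank $\dim Q$, and its isotropic image $L_{\rm quot}$ is a smooth subbundle equal to its own orthogonal. Every section of $L_{\rm quot}$ lifts through $r$, and $r$ preserves brackets. Hence $L_{\rm quot}$ is Dirac and $r$ is a Lie algebroid morphism onto it. It is an isomorphism exactly when its kernel vanishes. ∎

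## 4. Proof of Theorem 2

### (a) The momentum map

Define $\theta\in\Omega^1(\mathcal G,\mathfrak g^*)$ by $\langle\theta,u\rangle=-i_{u_{\mathcal G}}\omega$. Since $\omega$ is closed and invariant, $\theta$ is closed and equivariant. Contracting the first equation of (1) with the generators of the diagonal action on composable pairs gives
$$m^*\theta=\mathrm{pr}_1^*\theta+\mathrm{pr}_2^*\theta .$$
Pulling back along $x\mapsto(1_x,1_x)$ shows that $\theta$ vanishes on $TM$. Pulling back along $g\mapsto(g,h)$ shows that right translations preserve the restrictions of $\theta$ to the source fibres.

These fibres are connected and simply connected, so we can define
$$J(g)=\int_{1_{s(g)}}^{g}\theta ,$$
integrating along any path in the source fibre of $g$. To reach $gh$, follow a path from $1_{s(h)}$ to $h$, and then the right translate by $h$ of a path from $1_{s(g)}$ to $g$. This gives $J(gh)=J(h)+J(g)$.

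Let $O$ be the set of points near which $J$ is smooth and $dJ=\theta$. Take a chart $U\times B$, a product of balls in which $s$ is the projection to $U$, and write $\theta=df$ there. By the definition of $J$,
$$J(x,y)=f(x,y)+c(x)$$
for some function $c$ on $U$. The point $(x,y)$ lies in $O$ exactly when $c$ is constant near $x$. This condition does not involve $y$, so $O$ meets each source fibre in an open and closed set. The condition holds at units, because $J$ vanishes on $M$ and $f$ is locally constant on $M$. Hence $O=\mathcal G$.

Every multiplicative function vanishes on $M$. Since the source fibres are connected, a function vanishing on $M$ is determined by its differential. This gives uniqueness, and shows that equivariance of $\theta$ implies equivariance of $J$. Finally, $u_{\mathcal G}=u_M$ along $M$, so (1) gives (2).

### (b) The zero level

By (2), $A_0=A\cap\ker dJ$. Right translation $R_g$ changes $J$ by a constant, so
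$$
\ker d_gs\cap\ker d_gJ=dR_g\bigl((A_0)_{t(g)}\bigr)\quad\text{has dimension }k\text{ for every }g.\tag{5}
$$
Thus $F=(s,J):\mathcal G\to M\times\mathfrak g^*$ has constant rank. Put $Z=J^{-1}(0)$.

**Claim.** *An arrow $g$ lies in $H$ if and only if some smooth local section $b:U\to\mathcal G$ of $s$ passes through $g$ and takes values in $Z$.*

By definition, $H$ is open in $Z$ and is a submanifold of dimension $n+k$. By (5), the kernel of $d(s|_H)$ has dimension at most $k$. So $s|_H$ is a submersion, and it has a local section through each point of $H$.

Conversely, let $b$ be such a section. By the constant rank theorem, $F$ restricts on some neighbourhood $W$ of $g$ to a submersion onto a submanifold $S\subset M\times\mathfrak g^*$, with $k$-dimensional fibres. Shrink $U$ so that $b(U)\subset W$. Then $U\times\{0\}=F(b(U))$ lies in $S$, so it is an $n$-dimensional submanifold of $S$. Its preimage
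$$(F|_W)^{-1}(U\times\{0\})=Z\cap W\cap s^{-1}(U)$$
is a submanifold of dimension $n+k$. Hence $g\in H$, which proves the claim.

The unit section now shows that $M\subset H$. If $b$ and $b'$ are sections as in the claim through composable arrows $g$ and $h$, then
$$x\mapsto b\bigl(t(b'(x))\bigr)\,b'(x)$$
is such a section through $gh$. So $H$ is closed under multiplication. Inversion and the elements of $G$ are diffeomorphisms of $\mathcal G$ preserving $Z$, so they preserve $H$.

Therefore $H$ is an invariant embedded Lie subgroupoid over $M$. Its algebroid has rank $k$ and lies in $A_0$, so it equals $A_0$. If $Z$ is a submanifold, then its dimension is $n+k$ because $M\subset H$, and so $H=Z$.

### (c) The quotient

By (b) and Lie I, $\mathcal G_0$ exists. By Lie II, the action on $A_0$ lifts to $\mathcal G_0$, and the identity of $A_0$ integrates to an equivariant morphism $\mathcal G_0\to H$. Its composite with $H\subset\mathcal G$ is $\iota$. So for both choices of $\mathcal H$, the map $\iota$ is equivariant and $J\circ\iota=0$.

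*The groupoid.* For a local section $\sigma:U\to M$ of $p$, the action gives a diffeomorphism
$$G\times s^{-1}(\sigma(U))\ \cong\ s^{-1}(p^{-1}(U))\subset\mathcal H .$$
Hence $q$ is a principal bundle, the induced source map is a submersion, and $q$ restricts to diffeomorphisms between source fibres.

If $p(s(g))=p(t(h))$, there is a unique $\gamma\in G$ with $s(g)=\gamma\, t(h)$, and it depends smoothly on $(g,h)$. Set
$$q(g)\,q(h)=q\bigl(g\cdot(\gamma h)\bigr).$$
This is well defined because $G$ acts by automorphisms. The same construction lifts composable pairs and triples, smoothly and locally, from $\mathcal H/G$ to $\mathcal H$. So the product is smooth and the groupoid axioms descend.

For an invariant section $a$ of $A_0$, the right-invariant vector field of $a$ is $q$-related to that of $dq(a)$. Also $t\circ q=p\circ t$. Thus $dq$ identifies $A_{\rm red}$, with its bracket and anchor, with the algebroid of $\mathcal H/G$.

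*The form.* The form $\iota^*\omega$ is invariant, and its contraction with $u_{\mathcal H}$ is $-d\langle J\circ\iota,u\rangle=0$. So it equals $q^*\omega_{\rm red}$ for a unique closed form $\omega_{\rm red}$. Pulling back the multiplicativity equation for $\iota^*\omega$ along the local lifts of composable pairs shows that $\omega_{\rm red}$ is multiplicative. For $a\in(A_0)_x$ and $X\in T_xM$,
$$\omega_{\rm red}([a],p_*X)=\omega(a,X)=\mu(a)(X)=\mu_{\rm red}([a])(p_*X),$$
so $\omega_{\rm red}$ integrates $\mu_{\rm red}$.

### (d) The Dirac case

Let $g\in\mathcal H/G$ and $a\in(A_{\rm red})_{t(g)}$, and put $X=dR_g(a)$. For a tangent vector $Y$ at $g$, evaluate the multiplicativity equation at $(1_{t(g)},g)$ on the vectors $(a,0)$ and $(dt(Y),Y)$. This gives the second of the equations
$$dt(X)=\rho_{\rm red}(a),\qquad i_X\omega_{\rm red}=t^*\mu_{\rm red}(a).\tag{6}$$
So the push-forward by $t$ of the graph of $\omega_{\rm red}$ contains the image of $r$, which is $L_{\rm quot}$. Being isotropic, it equals $L_{\rm quot}$.

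By (6), $\ker\omega_{\rm red}\cap\ker ds\cap\ker dt$ is the right translate of $\ker r$, so it has dimension $\kappa$. By (4), $\dim(\mathcal H/G)=2\dim Q+\kappa$. The groupoid is therefore presymplectic exactly when $\kappa=0$. ∎

**Example: $H$ can be smaller than $J^{-1}(0)$.** Let $c:\mathbb R\to\mathbb R^2$ be an immersion whose only self-intersection is one transverse double point. Equip $M=\mathbb R_x\times\mathbb R^2_y$ with the graph of $dc_1\wedge dy_1+dc_2\wedge dy_2$, and let $G=\mathbb R^2$ translate $y$. Then $A_0\cong K$ has constant rank, $\mathcal G=M\times M$, and
$$J\bigl((x,y),(x',y')\bigr)=c(x)-c(x').$$
The zero level consists of the five-dimensional groupoid $H=\{x=x'\}$ and two four-dimensional components. So the full zero level is not a Lie subgroupoid.

## 5. A non-integrable quotient

Let $\nu$ be the area form of $S^2$. Let $\pi$ be the Poisson structure on $S^2\times\mathbb R$ with symplectic leaves $(S^2\times\{z\},(1+z^2)\nu)$. It is known to be non-integrable ([W]; see also [A, §3]). The graph of a closed 2-form, on the other hand, is isomorphic to $TM$ and so is integrable.

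Bursztyn and Cabrera [BC, Proposition 6.4] realize $\pi$ as a quotient of a seven-dimensional presymplectic manifold by $SU(2)\times\mathbb R$. A five-dimensional manifold and a torus suffice. The construction adapts the Hopf fibration example of [BIL], in which the Dirac structure upstairs is not the graph of a 2-form.

**Proposition 3.** *Let $T^2$ act on $M=S^3\times S^1\times\mathbb R$ by the Hopf action on $S^3$ and rotation of $S^1$. There is an invariant closed 2-form $\Omega$ on $M$ whose graph $L$ satisfies $L_{\rm quot}=\operatorname{graph}(\pi)$.*

*Proof.* The action is free and proper, with quotient $S^2\times\mathbb R$. Let $\lambda$ be the multiple of the standard Hopf connection form for which $d\lambda=p^*\nu$. Let $\phi$ be the angle on $S^1$, and put $f=1+z^2$. Define
$$\Omega=d(f\lambda+z\,d\phi)=dz\wedge\eta+f\,p^*\nu,\qquad \eta=f'\lambda+d\phi .$$
Then
$$i_X\Omega=dz(X)\,\eta-\eta(X)\,dz+f\,p^*(i_{p_*X}\nu).$$
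The last two terms annihilate $K$, while $\eta(\partial_\phi)=1$. So $i_X\Omega\in K^\circ$ exactly when $dz(X)=0$, and $A_0$ has constant rank.

Adding a multiple of $\partial_\phi$ to $X$ changes $\eta(X)$ arbitrarily without changing $p_*X$. Hence
$$L_{\rm quot}=\{(Y,\ f\,i_Y\nu+c\,dz):Y\in TS^2,\ c\in\mathbb R\}.$$
This is the graph of $\pi$. With the opposite sign convention for leafwise symplectic forms, use $-\Omega$. ∎
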